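\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title[Lines on a quintic surface]{Flecnodal Curves, Local Indices and\\ an Upper Bound for the Number of Lines\\ on a Quintic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth quintic surface in complex projective space contains at most $115$ lines. The previous bound was $127$. The number $115$ is the value at $d=5$ of the bound $d(7d-12)$, which is sharp for cubics and quartics, and which Boissi\`ere and Sarti obtained in higher degree for surfaces with a suitable set of $d$ coplanar lines. We first estimate the multiplicity of the flecnodal curve along a line. This gives the bound $d(7d-12)$ in every degree, provided that only finitely many lines have fivefold contact with the surface. Then we remove this hypothesis for quintics, by means of local indices and a residue formula along asymptotic curves.
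\end{abstract}

\maketitle

\section*{Introduction}

The enumeration of the lines on a surface is one of the oldest problems of Algebraic Geometry. Let $N(X)$ be the number of lines on a smooth surface $X\subset\PP^3$ of degree $d$ over $\C$. Cayley and Salmon found that $N(X)=27$ if $d=3$. For $d=4$ the maximum is $64$, as stated by Segre \cite{Segre} and proved by Rams and Sch\"utt \cite{RS15}; see also \cite{DIS}. For every $d\ge5$ the maximum is unknown.

The classical upper bounds come from the flecnodal curve, the locus of the points of $X$ at which some line has contact of order at least four. This curve contains all the lines of $X$ and has degree $d(11d-24)$ by Salmon and Clebsch, see \cite[Section 11.2]{EH}. The resulting estimate was improved by Segre, and then by Bauer and Rams \cite{BR}, who proved $N(X)\le 11d^2-30d+18$. For quintics, Rams and Sch\"utt \cite{RS20} obtained $N(X)\le127$, and $N(X)\le125$ if $X$ contains five coplanar lines. In the other direction, Yu and Zhu \cite{YZ} recently constructed quintics with $85$ lines.

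A smaller number is suggested by the examples. Segre showed that a line of the first kind (one that is not a locus of flexes of the residual plane sections) meets at most $8d-14$ other lines. Boissi\`ere and Sarti \cite{BS} deduced that
\begin{equation}\label{eq:bound}
N(X)\le d(7d-12)\tag{$*$}
\end{equation}
whenever $X$ contains $d$ coplanar lines of the first kind. The right-hand side is the exact maximum for $d=3,4$, and they observed that it is also attained by known surfaces of degree $6$, $8$ and $12$. It is therefore natural to ask whether \eqref{eq:bound} holds for all smooth surfaces. In this paper we settle the first open case.

\begin{introthm}\label{thm:quintic}
A smooth quintic surface in $\PP^3_\C$ contains at most $115$ lines.
\end{introthm}

Along the way we obtain the following statement, which needs no assumption on the configuration of the lines.

\begin{introthm}\label{thm:general}
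Let $X\subset\PP^3_\C$ be a smooth surface of degree $d\ge5$. Suppose that only finitely many lines not contained in $X$ meet $X$ with multiplicity at least $5$ at some point. Then $N(X)\le d(7d-12)$.
\end{introthm}

We do not determine the exact maximum for quintics, which now lies between $85$ and $115$. Nor do we prove \eqref{eq:bound} unconditionally for any $d\ge6$.

\section*{Plan of the paper and methodology}

In Section~\ref{sec:prelim} we describe the flecnodal curve $Z$ as a curve in the space of tangent lines of $X$. In Section~\ref{sec:mult} we estimate the multiplicity of the residual curve $R$ along each line, and we deduce Theorem~\ref{thm:general}. The remaining sections deal with quintics. In Section~\ref{sec:index} we attach an index to each branch of $R$, in Section~\ref{sec:lower} we bound these indices from below, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:quintic}.

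Theorem~\ref{thm:general} is the easy part. It is a classical computation that a general surface has $5d(d-4)(7d-12)$ lines of fivefold contact \cite[Chapter 11]{EH}, and we check that every line on $X$ absorbs at least $5(d-4)$ of them. The main term $4(d-3)$ of this local count already appears in the work of Bauer and Rams \cite{BR}, as a lower bound for an intersection number on $X$. Loci of high contact are also used in \cite{BM} to bound the number of planes in a fourfold.

The difficulty is that the lines of fivefold contact may move in a family, as they do for the Fermat surface. Such a family can pass through many lines of $X$, and then the count breaks down. Our remedy is to intersect $Z$ with a different divisor class, which leads to the same number $115$. We distribute its degree on each component of $R$ among the branches of that component, by one of four rules. For the components that are asymptotic curves the rule rests on a residue formula in the style of Camacho and Sad \cite{CS}. We then show that at each point of $X$ the branches pay for the lines through that point.

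\section{Preliminaries on tangent lines}\label{sec:prelim}

\subsection{The space of tangent lines}

Let $X\subset\PP^3_\C$ be a smooth surface of degree $d\ge5$. We use two classical facts. First, the Gauss map of $X$ is finite. Hence plane sections are reduced, and the second fundamental form $\mathrm{II}\colon \mathrm{Sym}^2T_X\to\cO_X(d)$ vanishes identically at only finitely many points. Second, no line has contact of order $\ge4$ with $X$ at a general point \cite[Proposition 11.8]{EH}.

Let $\cP$ be the threefold of pairs $q=(o,\ell)$, where $\ell$ is a line tangent to $X$ at $o$. Let $S\subset T_X$ be the tautological line bundle on $\cP$, let $\xi=-c_1(S)$, and let $H$ be the hyperplane class. From $K_X=(d-4)H$ and $c_2(X)=d(d^2-4d+6)$ we get
\begin{equation}\label{eq:numbers}
H^3=0,\qquad \xi H^2=d,\qquad \xi^2H=d(d-4),\qquad \xi^3=d(10-4d).
\end{equation}

Affine coordinates $(x,y,z)$ are \emph{adapted} to $q=(o,\ell)$ if $o$ is the origin, $\ell$ is the $x$-axis and the tangent plane is $z=0$. Then $X$ is locally the graph of a function $z(x,y)$, whose multiplicity at the origin we denote by $\mu=\mu(o)\ge2$. If $p$ is the slope of a tangent line, then $(x,y,p)$ are local coordinates on $\cP$ centered at $q$. We put
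\[
D=\partial_x+p\,\partial_y,\qquad W=\partial_y,\qquad u=y-px,\qquad \theta=dy-p\,dx=du+x\,dp .
\]
The vector $D$ is a local frame of $S$. In the coordinates $(x,u,p)$ it is the derivative with respect to $x$. We also put
\[
g_j=D^jz,\qquad a_j=D^jWz,\qquad b_j=D^jW^2z,\qquad h=W^3z .
\]
These functions satisfy
\begin{equation}\label{eq:diff}
\begin{gathered}
dg_j=g_{j+1}dx+a_j\theta+ja_{j-1}dp,\qquad da_j=a_{j+1}dx+b_j\theta+jb_{j-1}dp,\\
db_0=b_1dx+h\theta .
\end{gathered}
\end{equation}

\subsection{The flecnodal curve}

A tangent line has contact of order $\ge j$ if and only if $g_2=\dots=g_{j-1}=0$. On this locus $g_j$ is, up to a unit, the local expression of a section of the class $j\xi+dH$. The \emph{flecnodal curve} is the scheme
\[
Z=\{g_2=g_3=0\}\subset\cP .
\]
It is the zero scheme of a section of a vector bundle $\mathcal E$ with Chern roots $2\xi+dH$ and $3\xi+dH$. It has pure dimension one by the two facts above, and \eqref{eq:numbers} gives
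\begin{equation}\label{eq:Z}
Z\cdot H=d(11d-24),\qquad Z\cdot\xi=d(6d^2-44d+60).
\end{equation}
Each line $L\subset X$ lifts to a component $\tL=\{(o,L):o\in L\}$ of $Z$, with $\tL\cdot H=1$ and $\tL\cdot\xi=-2$. We let $R$ be the cycle formed by the other components of $Z$, with their multiplicities.

The fiber of $\cP$ over $o$ is a component of $R$ if and only if $\mu(o)\ge4$. We denote its multiplicity in $R$ by $m_o$, so that $m_o=0$ if $\mu\le3$. Since $g_2\in(x,y)^{\mu-2}$ and $g_3\in(x,y)^{\mu-3}$, we have
\begin{equation}\label{eq:mo}
m_o\ge(\mu-2)(\mu-3).
\end{equation}
The components of $R$ that are not fibers are called \emph{horizontal}.

\subsection{Branches and valuations}

Let $\Gamma$ be a component of $R$. We write $m$ for its multiplicity, and $k$ for the least $j\ge2$ such that $g_j\not\equiv0$ on $\Gamma$. Thus $4\le k\le d$. A \emph{branch} $\beta$ of $\Gamma$ at $q$ is a point of the normalization lying over $q$. It inherits the numbers $m$ and $k$. We write $\ord$ for the order of a function or of a $1$-form at $\beta$, and we put
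\[
\nu(\beta)=\min(\ord u,\ord p)=1+\min(\ord\theta,\ord dp).
\]
At each point $q$ we fix adapted coordinates such that $x$ is nonconstant on all horizontal branches at $q$.

\begin{lemma}\label{lem:horizontal}
On a horizontal component we have $\theta\not\equiv0$. If moreover $k\ge5$, then $m\ge2$.
\end{lemma}

\begin{proof}
If $\theta\equiv0$, then $dg_2=0$ gives $a_1dp\equiv0$. If $dp\equiv0$, the component is some $\tL$, which is excluded. If $a_1\equiv0$, then $z_x$ and $z_y$ are constant on it, against the finiteness of the Gauss map. If $k\ge5$, then at a general point $dg_2$ and $dg_3$ both vanish on $D$ and on the tangent line of $\Gamma$. These span a plane, so $Z$ is singular along $\Gamma$.
\end{proof}

On a horizontal branch we may thus define the meromorphic function $\lambda=dp/\theta$. By \eqref{eq:diff},
\begin{equation}\label{eq:lambda}
a_2=-2\lambda a_1,\qquad g_4\,dx=-(a_3+3\lambda a_2)\,\theta .
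\end{equation}
In particular $a_3=6\lambda^2a_1$ if $k\ge5$. The second fundamental form restricts on the branch to the quadratic differential $\theta\alpha$, where
\[
\alpha=2a_1\,dx+b_0\,\theta .
\]
We put $t=\ord\theta$ and $t'=\ord\alpha$.

It is often convenient to normalize orders by $n=\min(\ord x,\ord y)$. We put $v(F)=\ord(F)/n$ for a function $F$, and $v(\Omega)=(\ord\Omega+1)/n-1$ for a $1$-form $\Omega$. Then $v(dF)\ge v(F)-1$, with equality if $F$ vanishes at $q$. Finally we let $\tau=v(\theta)\ge0$. We have $\tau>0$ if and only if $v(y)>1$, that is, if and only if the image of the branch in $X$ is tangent to $\ell$. In this case $v(x)=1$. In all cases
\begin{equation}\label{eq:vlambda}
v(\lambda)=v(p)-1-\tau .
\end{equation}

\section{The multiplicity of the flecnodal curve along a line}\label{sec:mult}

\subsection{The local estimate}

Let $L\subset X$ be a line and let $q\in\tL$. In adapted coordinates $\tL=\{u=p=0\}$. Put $\varphi(x)=z_y(x,0)$. If $X$ has equation $yA+zB=0$, then $\varphi=-A/B$ on $L$. The forms $A$ and $B$ have no common zero on $L$, so $\varphi$ is a rational function of degree $d-1$. We define
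\[
r(q)=\ord_0\varphi\in\{1,\dots,d-1\},\qquad w(q)=\ord_0\,(3\varphi''^{\,2}-2\varphi'\varphi''').
\]
The last expression is the numerator of the Schwarzian derivative of $\varphi$. It is not identically zero, because $\deg\varphi>1$. We shall also need the function
\[
\Theta=b_0g_4-2a_1a_3+3a_2^2 .
\]

\begin{proposition}\label{prop:mult}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] The curve $\tL$ has multiplicity one in $Z$, and $\sum_{q\in\tL}w(q)=4(d-3)$.
\item[(ii)] We have $w=2(r-2)$ if $r\ge2$, and $w\le d-3$ if $r=1$.
\item[(iii)] Summing over the branches of $R$ at $q$, we have
\[
\sum_\beta m\,\nu(\beta)\ge w+\max(r-3,0),
\]
with equality if $r=1$.
\item[(iv)] On each branch of $R$ at $q$ we have $\ord g_k\ge\nu$ and $\ord\Theta\ge\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $z\equiv(u+px)\varphi(x)$ modulo $(u,p)^2$, we have
\begin{equation}\label{eq:linear}
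g_j\equiv u\,\varphi^{(j)}+p\,(x\varphi)^{(j)}\pmod{(u,p)^2}.
\end{equation}
Let $\varepsilon=u+sp$, with $s\in\C$ general. Write $g_j=\varepsilon A_j+pB_j$ for $j=2,3$, and let $\Delta=A_2B_3-A_3B_2$. By \eqref{eq:linear},
\[
\Delta\equiv3\varphi''^{\,2}-2\varphi'\varphi'''\equiv\Theta\pmod{(u,p)}.
\]
Hence $Z$ is generically reduced along $\tL$. On $\tL$, the function $\Delta$ is the determinant of the natural map from the normal bundle of $\tL$ to $\mathcal E$. These bundles have degrees $(2-d)+(-d)$ and $2d-10$. This gives (i). On a branch of $R$ we have $\Delta\equiv0$, which gives (iv).

The first part of (ii) is a direct computation. If $r=1$, then $\varphi$ agrees with its osculating M\"obius transformation to order exactly $w+3$. Their difference has a nonzero numerator of degree at most $d$, so $w+3\le d$.

For (iii), let $\cO$ be the local ring of $\cP$ at $q$. By linkage \cite{PS}, the ideal $\mathfrak r=(g_2,g_3):(\varepsilon,p)$ equals $(g_2,g_3,\Delta)$, and $\cO/\mathfrak r$ is either zero or Cohen--Macaulay of dimension one, with cycle $R$. Therefore $\sum m\nu$ is the length of $\cO/(\mathfrak r,\varepsilon)=\cO/(\varepsilon,pB_2,pB_3,\Delta)$. Now $\Delta$ lies in $(B_2,B_3)$ and is not divisible by $p$ modulo $\varepsilon$. So multiplication by $p$ yields an exact sequence
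\[
0\to\cO/(\varepsilon,B_2,B_3)\to\cO/(\mathfrak r,\varepsilon)\to\cO/(\varepsilon,p,\Delta)\to0 .
\]
The last module has length $w$. Since $B_j\equiv(x\varphi)^{(j)}-s\varphi^{(j)}$ modulo $(u,p)$, the first module has length at least $r-3$. It is zero if $r=1$, because then $B_2$ is a unit.
\end{proof}

\begin{remark}
The projection to the $(u,p)$-plane eliminates $x$ from the equations $g_2=g_3=0$. The sum in (iii) is the multiplicity at the origin of the image of $R$, that is, of a local resultant. On the other side, $w$ counts the common points of $R$ and $\tL$ at $q$.
\end{remark}

\subsection{Surfaces with finitely many lines of fivefold contact}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $N=N(X)$. A line not contained in $X$ meets $X$ in finitely many points, so the hypothesis gives $k=4$ on every component of $R$. Thus $g_4$ is a nonzero section of $4\xi+dH$ on each of them. By Proposition~\ref{prop:mult} we get $R\cdot(4\xi+dH)\ge4(d-3)N$. Since $\tL\cdot(4\xi+dH)=d-8$, formula \eqref{eq:Z} gives
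\[
5d(d-4)(7d-12)=Z\cdot(4\xi+dH)\ge(d-8)N+4(d-3)N=5(d-4)N.\qedhere
\]
\end{proof}

\section{Local indices on a quintic surface}\label{sec:index}

From now on $d=5$. Our goal is to prove that $R\cdot(2\xi+14H)\ge8N(X)$.

\subsection{Degrees and a residue formula}

Let $\Gamma$ be a horizontal component. Let $\mathfrak g$ be its geometric genus, and put $c=\Gamma\cdot H$ and $e=\Gamma\cdot\xi$. The line bundle $T_X/S$ has degree $e-c$ on $\Gamma$. On the normalization of $\Gamma$, the form $\theta$ is the natural map from the tangent bundle to $T_X/S$, and $a_1$ is the map $S\otimes(T_X/S)\to\cO(5)$ induced by $\mathrm{II}$. If $a_1\equiv0$, then $b_0$ is the induced map $(T_X/S)^{\otimes2}\to\cO(5)$. Recall also that $\theta\alpha$ is a quadratic differential with values in $\cO(5)$. So, whenever they are not identically zero, these sections have the following numbers of zeros:
\begin{equation}\label{eq:degrees}
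\begin{array}{c|c|c|c|c}
g_k&a_1&\theta&\alpha&b_0\ \ (\text{if }a_1\equiv0)\\ \hline
ke+5c&6c&2\mathfrak g-2+e-c&2\mathfrak g-2+6c-e&7c-2e
\end{array}
\end{equation}
If $a_1\equiv0$, then $b_0\not\equiv0$, and hence $\alpha\not\equiv0$.

Suppose now that $\alpha\equiv0$, so that $a_1\not\equiv0$. Let a prime denote $d/dx$ along a branch, and put $\vartheta=\theta/dx$. Then $2a_1+b_0\vartheta=0$. From \eqref{eq:diff} and \eqref{eq:lambda} we get $b_1\vartheta=a_1'+4\lambda a_1$ and $h\vartheta=b_0'-b_1$. Therefore
\begin{equation}\label{eq:h}
h\vartheta^2=a_1\Bigl(2\frac{\vartheta'}{\vartheta}-3\frac{a_1'}{a_1}-4\lambda\Bigr).
\end{equation}
We denote by $\res(\beta)$ the residue of $\lambda\,dx$ at the branch $\beta$.

\begin{proposition}\label{prop:residue}
If $\alpha\equiv0$ on $\Gamma$, then $\sum_\beta\res(\beta)=3c-e$.
\end{proposition}

\begin{proof}
Near a general point of the image of $\Gamma$, the surface $X$ has two transverse asymptotic foliations. They are generated by $D=\partial_x+p\,\partial_y$ and $\widetilde D=\partial_x+\tilde p\,\partial_y$, where $p$ and $\tilde p$ are now functions of $(x,y)$. The image of $\Gamma$ is a leaf of $\widetilde D$, and on it $\tilde p-p=\vartheta$. Its normal bundle is identified with $S$. So the Bott connection, given by $\nabla_{\widetilde D}D=[\widetilde D,D]$ modulo $\widetilde D$, is an intrinsically defined connection on $S$ over a dense open subset of $\Gamma$.

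We have $[\widetilde D,D]=(\widetilde Dp-D\tilde p)W$. Along the leaf, $\widetilde Dp=\lambda\vartheta$, and $W\equiv-D/\vartheta$ modulo $\widetilde D$. Applying $D$ to the identity $z_{xx}+2z_{xy}\tilde p+z_{yy}\tilde p^2=0$, we find along the leaf
\[
2a_1\,D\tilde p=2a_2\vartheta+b_1\vartheta^2=a_1'\vartheta .
\]
Hence
\[
\nabla D=\Bigl(\frac{da_1}{2a_1}-\lambda\,dx\Bigr)D .
\]
So $\nabla$ is meromorphic on the normalization of $\Gamma$, and the sum of its residues is $-\deg S=e$. We conclude by \eqref{eq:degrees}.
\end{proof}

\subsection{The index of a branch}

The residues above are complex numbers. To compare them, we fix a $\Q$-linear map $\tr\colon\C\to\Q$ that sends every algebraic number to the average of its conjugates. In particular $\tr$ is the identity on $\Q$.

\begin{definition}\label{def:index}
The \emph{type} of a horizontal component, and the \emph{index} $\sigma(\beta)$ of each of its branches, are defined as follows:
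\[
\begin{array}{c|l|l}
\text{type}&\text{condition}&\sigma(\beta)\\ \hline
\mathrm{I}&k=4,\ \alpha\not\equiv0&\ord g_4+t'-t\\
\mathrm{II}&k=5,\ \alpha\not\equiv0,\ a_1\not\equiv0&\ord g_5+t'-2t\\
\mathrm{III}&k=5,\ a_1\equiv0&\frac{14}{15}\ord g_5+\frac43\ord b_0\\
\mathrm{IV}&k=4,\ \alpha\equiv0&\ord g_4+\frac12\ord a_1+2\tr\res(\beta)\\
\mathrm{IV}&k=5,\ \alpha\equiv0&\ord g_5+3\tr\res(\beta)
\end{array}
\]
For $q\in\cP$ we put $\sigma(q)=\sum m\,\sigma(\beta)$, summing over the horizontal branches at $q$.
\end{definition}

\begin{proposition}\label{prop:global}
We have $R\cdot(2\xi+14H)\ge\sum_{o\in X}2m_o+\sum_{q\in\cP}\sigma(q)$.
\end{proposition}

\begin{proof}
On a fiber the class $2\xi+14H$ has degree $2$. On a horizontal component it has degree $2e+14c$. By \eqref{eq:degrees} and Proposition~\ref{prop:residue}, the sum of the indices of its branches is
\[
2e+12c\ \text{ in type I},\qquad 2e+13c+2-2\mathfrak g\ \text{ in type II},\qquad 2e+14c\ \text{ in types III and IV}.
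\]
In type II we have $c\ge2$, because $\theta\alpha$ vanishes identically on a component that lies over a line. So the sum is always at most $2e+14c$.
\end{proof}

\subsection{Initial forms}\label{sec:initial}

Let $\omega>1$ be a rational number. We say that a horizontal branch has \emph{weight} $\omega$ if
\[
v(x)=1,\qquad v(y)\ge\omega,\qquad v(p)=\omega-1 .
\]
It then has Puiseux expansions $y=\eta x^\omega+\cdots$ and $p=\kappa x^{\omega-1}+\cdots$, with $\kappa\ne0$. Give $x$ and $y$ the weights $1$ and $\omega$. Let $z_0$ be the part of $z$ of lowest weight, and let $M$ be this weight. Then
\begin{equation}\label{eq:weights}
v(D^iW^jz)\ge M-i-j\omega ,
\end{equation}
and the coefficient of $x^{M-i-j\omega}$ in $D^iW^jz$ is the value of $D^iW^jz_0$ at $(x,y,p)=(1,\eta,\kappa)$. We denote these values by $\bar g_j$, $\bar a_j$, $\bar b_j$ and $\bar h$.

\begin{lemma}\label{lem:initial}
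For a branch of weight $\omega$ at $q=(o,\ell)$, the following hold.
\begin{enumerate}
\item[(i)] We have $M\le4+\omega$ and $k\le\deg z_0\le5$. The only possible monomial of degree $5$ in $z_0$ is $x^5$ if $\ell\not\subset X$, and $x^4y$ if $\ell\subset X$.
\item[(ii)] If $\eta\ne0$, then $\bar a_1$ and $\bar b_0$ are not both zero.
\item[(iii)] If $z_0$ has more than two monomials, then $\omega=2$, and these monomials are
\[
x^4,\,x^2y,\,y^2\qquad\text{or}\qquad x^5,\,x^3y,\,xy^2\qquad\text{or}\qquad x^4y,\,x^2y^2,\,y^3 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell\not\subset X$, then $z$ contains a monomial $x^i$ with $i\le5$, so $M\le5$. If $\ell\subset X$, then $z$ is divisible by $y$ and contains $x^ry$ with $r\le4$, so $M\le4+\omega$. This gives the upper bounds in (i) and the statement on monomials of degree $5$. The monomials of $z_0$ have distinct degrees, so the polynomial
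\[
F(T)=z_0\bigl(T,\eta+\kappa(T-1)\bigr)
\]
has degree $\deg z_0\ge2$. Since $F^{(j)}(1)=\bar g_j=0$ for $2\le j<k$, this degree is at least $k$.

Write $\omega=b/a$ in lowest terms, so that $b\ge2$. If $\bar a_1=\bar b_0=0$, then all second derivatives of $z_0$ vanish at $(1,\eta)$. In particular $z_0$ involves $y$, so $M>\omega$. By Euler's identity, $z_0$ and its first derivatives vanish at $(1,\eta)$ as well. If $\eta\ne0$, this forces $(y^a-\eta^ax^b)^3$ to divide $z_0$, which is impossible since $\deg z_0\le5$. This proves (ii).

The exponents of $x$ in $z_0$ are congruent modulo $b$. If there are three of them, then $2b\le5$. So $\omega=2$, and (iii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:five}
Suppose that a branch of weight $\omega$ has $k=5$. Then $\omega=2$. After rescaling $y$ and $z$ we have $\kappa=1$ and, with $U=\eta-1$, either
\[
z_0=x^5-5x^3y+5xy^2,\qquad U=-1,
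\]
or
\[
z_0=x^4y-(5+U)x^2y^2+(10+10U+2U^2)y^3,\qquad (U+1)(U^2+4U+2)=0 .
\]
\end{lemma}

\begin{proof}
We rescale so that $\kappa=1$ and the monomial of degree $5$ has coefficient $1$. Then $F(T)=z_0(T,T+U)$ differs from $(T-1)^5$ by a linear polynomial. So its coefficients at $T^4,T^3,T^2$ are $-5,10,-10$.

Suppose that $z_0$ contains $x^5$. Then it also contains a term $Bx^{4-j}y^j$, with $\omega=1+1/j$. If $j\ge2$ there is no further term, and we get
\[
B=-5,\qquad jBU=10,\qquad \tbinom j2BU^2=-10 .
\]
These equations are incompatible. If $j=1$, we get the first solution.

Suppose that $z_0$ contains $x^4y$. Since the coefficient of $T^3$ is nonzero, $z_0$ has a term of degree $3$ or $4$. Hence $\omega\in\{3,2,3/2,4/3\}$. If $\omega=3$, then $z_0=x^4y+Bxy^2$, and the equations $U=-5$, $B=10$, $2BU=-10$ are incompatible. If $\omega=3/2$ or $4/3$, then $z_0=x^4y+Bx^{4-j}y^j$ with $j=3$ or $4$. The equations $jBU=10$ and $\binom j2BU^2=-10$ give $U=-2/(j-1)$ and $B=-5(j-1)/j$, and then $U+B\ne-5$. If $\omega=2$, then $z_0=x^4y+Bx^2y^2+Cy^3$ with
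\[
U+B=-5,\qquad 2BU+C=10,\qquad BU^2+3CU=-10 .
\]
This is the second solution.
\end{proof}

\section{Lower bounds for the indices}\label{sec:lower}

\subsection{Components of types I and III}

\begin{lemma}\label{lem:r}
If a branch of $R$ with $k=5$ passes through $q\in\tL$, then $r(q)\in\{1,4\}$.
\end{lemma}

\begin{proof}
If $r\in\{2,3\}$, then \eqref{eq:linear} shows that $g_r$ and $g_{r+1}$ generate the ideal $(u,p)$ at $q$.
\end{proof}

\begin{proposition}\label{prop:I}
A branch of type \textup{I} has $\sigma=\ord\Theta$. A branch of type \textup{I} or \textup{III} has $\sigma\ge0$. At a point $q\in\tL$, a branch of type \textup{I} has $\sigma\ge\nu$, and a branch of type \textup{III} has $r(q)=4$ and $\sigma\ge\frac45\nu$.
\end{proposition}

\begin{proof}
By \eqref{eq:lambda} we have $\Theta\,\theta=g_4\,\alpha$ on every horizontal branch. This gives the first two claims. At $q\in\tL$ we have $a_1(q)=\varphi'(0)$, so $r\ge2$ in type III. The rest follows from Proposition~\ref{prop:mult}(iv) and Lemma~\ref{lem:r}.
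\end{proof}

\subsection{Components of type II}

\begin{proposition}\label{prop:II}
A branch $\beta$ of type \textup{II} has $t'\ge2t$. Hence $\sigma\ge\ord g_5\ge0$, and $\sigma\ge\nu$ at the points of any $\tL$.
\end{proposition}

\begin{proof}
Let $\beta$ be a branch at $q=(o,\ell)$. We distinguish three cases, using Lemma~\ref{lem:r}.

\smallskip
\emph{Case 1: $\ell\not\subset X$.} Then $Dg_4=g_5$ is a unit. So $V=\{g_4=0\}$ is a smooth surface containing $\beta$, with local coordinates $(u,p)$. We claim that
\begin{equation}\label{eq:claim}
F\theta+G\,dp=0\text{ on }\beta\quad\Longrightarrow\quad\ord G\ge t,
\end{equation}
for all holomorphic functions $F,G$ on $V$. If $F$ or $G$ is a unit, then $\beta$ is a leaf of a nonsingular foliation on $V$, so $\nu=1$. Then either $t=0$, or $\ord dp=0$ and $\ord G=\ord F+t$. If neither is a unit, both have order at least $\nu$. If $\ord dp\ge t$, this gives $\ord G\ge t+1$. Otherwise $\ord G=\ord F+t-\ord dp\ge t+1$. The claim is proved.

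Let $Q$ be a reduced local equation of $\beta$ in $V$. Write $g_2=QB$, $g_3=QA$ and $dQ=Q_1\theta+Q_2\,dp$ on $V$. By \eqref{eq:diff}, on $\beta$ we have
\[
a_2=BQ_1,\qquad 2a_1=BQ_2,\qquad 3a_2=AQ_2 .
\]
In particular $Q_2\not\equiv0$ and $AQ_2=3BQ_1$. From $Q_1\theta+Q_2\,dp=0$ we then deduce $A\theta+3B\,dp=0$. By \eqref{eq:claim}, both $B$ and $Q_2$ have order at least $t$. Hence $\ord a_1\ge2t$ and $\ord a_2\ge t$.

Let $\partial_p$ be the derivative in the coordinates $(x,y,p)$. Choose a holomorphic function $f$ such that $E=\partial_p+fD$ kills $g_4$. Then $E$ is tangent to $V$, and $EQ=Q_2$. We have $Eg_2=2a_1+fg_3$. Computing $E^2g_2$ on $\beta$ in two ways, we find
\[
2b_0+5fa_2=B\,E^2Q+2Q_2\,EB .
\]
So $\ord b_0\ge t$, and therefore $t'\ge2t$.

\smallskip
\emph{Case 2: $\ell\subset X$ and $r=1$.} Here $a_1$ is a unit, so \eqref{eq:lambda} gives $\ord dp\ge t$ and $\nu=t+1$. By Proposition~\ref{prop:mult} we have $m\nu\le w\le2$, and by Lemma~\ref{lem:horizontal} we have $m\ge2$. Hence $t=0$.

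\smallskip
\emph{Case 3: $\ell\subset X$ and $r=4$.} Put $\delta=v(p)$. By \eqref{eq:linear}, the equation $g_4=0$ shows that both $v(u)$ and $v(y)$ are at least $\min(v(x)+\delta,2\delta)$. In particular $\delta$ is finite. If $\delta>1$, then $\beta$ has weight $1+\delta>2$, against Lemma~\ref{lem:five}. So
\[
\delta\le1,\qquad v(y)\ge2\delta,\qquad \tau\ge2\delta-1 .
\]
Every function vanishing at $q$ has valuation at least $\delta$. By \eqref{eq:vlambda}, the number $\Lambda=-v(\lambda)=\tau+1-\delta$ is also at least $\delta$. Since $a_3(q)=\varphi'''(0)=0$ and $a_3=6\lambda^2a_1$, we obtain
\[
v(a_1)\ge2\Lambda+\delta\ge2\tau+1 .
\]
Next, we have $z=\varphi(x)y+O(y^2)$. So in the equation
\[
g_3=z_{xxx}+3z_{xxy}\,p+3z_{xyy}\,p^2+z_{yyy}\,p^3=0
\]
all the terms except the third have valuation greater than $2\delta$. Hence $b_1(q)=z_{xyy}(0)=0$. Now \eqref{eq:diff} gives
\[
b_0\lambda=da_1/\theta-a_2\,dx/\theta-b_1 .
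\]
The three terms on the right have valuations at least $\Lambda$, $1$ and $\delta$ respectively. Thus $v(b_0)\ge\Lambda+\delta=\tau+1$. We conclude that $v(\alpha)\ge2\tau+1$, which means $t'\ge2t+1$.
\end{proof}

\begin{remark}
The inequality is sharp. For $z=x^5-5x^3y+5xy^2$, the branch $y=0$, $p=x$ has $k=5$, $t=1$ and $t'=2$.
\end{remark}

\subsection{Components of type IV}

We say that a point $q\in\tL$ is \emph{exceptional} if the initial form of $z$ for the weights $(1,2)$ is, after rescaling the variables, one of
\[
z_1=x^3y-3xy^2,\qquad z_2=x^4y-4x^2y^2+2y^3 .
\]

\begin{proposition}\label{prop:IV}
Let $\beta$ be a branch of type \textup{IV} at $q=(o,\ell)$.
\begin{enumerate}
\item[(i)] If $\tau=0$, then $\res(\beta)=0$.
\item[(ii)] We have $\sigma\ge0$, unless $k=5$ and $q$ is exceptional with initial form $z_2$. In that case $\sigma\ge-2n$.
\item[(iii)] If $\ell\subset X$ and $q$ is not exceptional, then $\sigma\ge\nu$.
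\end{enumerate}
\end{proposition}

\begin{proof}
If $v(\lambda)>-1$, then $\lambda\,dx$ is regular, so $\res(\beta)=0$ and $\sigma\ge\ord g_k$. All the claims then hold. By \eqref{eq:vlambda} this covers the case $\tau=0$. So we assume $\Lambda=-v(\lambda)\ge1$. Then $0<v(p)\le\tau$ and $v(x)=1$. Since $y'=p+\vartheta$, the branch has weight $\omega=v(p)+1=\tau+2-\Lambda$. Put $\rho=v(a_1)$, so that $v(b_0)=\rho-\tau$.

\smallskip
\emph{Step 1: we have $\Lambda=1$.} Suppose that $\Lambda>1$. Then $v(p)<\tau$, so $\eta\ne0$. By \eqref{eq:h} we have $v(h)=\rho-\Lambda-2\tau$. By \eqref{eq:weights},
\[
M\le v(h)+3\omega=\rho+\tau+6-4\Lambda .
\]
This is smaller than both $v(b_0)+2\omega=\rho+\tau+4-2\Lambda$ and $v(a_1)+1+\omega=\rho+\tau+3-\Lambda$. Hence $\bar a_1=\bar b_0=0$, against Lemma~\ref{lem:initial}(ii).

\smallskip
\emph{Step 2: computation of the residue.} Now $\omega=\tau+1$ and $\nu\le\ord p=n\tau$. The leading coefficient of $\vartheta$ is $\bar\vartheta=\omega\eta-\kappa\ne0$, and
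\[
\varrho:=\res(\beta)/n=\tau\kappa/\bar\vartheta .
\]
We also have $2\bar a_1+\bar b_0\bar\vartheta=0$. If $\bar a_1\ne0$, then $\rho=M-1-\omega$, and the leading terms of \eqref{eq:h} give
\begin{equation}\label{eq:hbar}
\bar h\,\bar\vartheta^2=\bar a_1\,(2\tau-3\rho-4\varrho).
\end{equation}

If $\eta=0$, then $\varrho=-\tau$. Suppose that $\eta\ne0$, so that $\bar a_1\bar b_0\ne0$ by Lemma~\ref{lem:initial}(ii). Let $J_i$ be the value of $(y\partial_y)^iz_0$ at $(1,\eta)$. Euler's identity for $\partial_yz_0$ gives
\[
(M-\omega)J_1/\eta=\bar a_1+\bar b_0\bar\vartheta=-\bar a_1=\bar b_0\bar\vartheta/2 .
\]
So $J_1\neq0$. With $s=J_2/J_1-1=\eta^2\bar b_0/J_1$ we get
\begin{equation}\label{eq:s}
\bar\vartheta=\frac{2(M-\omega)\eta}{s},\qquad \varrho=\tau\Bigl(\frac{\omega s}{2(M-\omega)}-1\Bigr).
\end{equation}
Moreover, again by Euler's identity, the coefficient of $x^{M-2}dx^2$ in $\theta\alpha$ is
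\begin{equation}\label{eq:asym}
M(M-1)J_0-\omega(\omega-1)J_1 ,
\end{equation}
and it must vanish.

Suppose that $z_0$ has at most two monomials, with exponents of $y$ among $i<j=\deg_yz_0$. Then $J_2=(i+j)J_1-ijJ_0$, and $M\ge j\omega$. Hence
\[
s=i+j-1-ij\,\frac{\omega(\omega-1)}{M(M-1)}\ge j-1\ge0 .
\]
We have shown:
\begin{equation}\label{eq:binomial}
\text{if $\eta=0$, or if $z_0$ has at most two monomials, then $\varrho\in\Q$ and $\varrho\ge-\tau$.}
\end{equation}

Suppose instead that $\eta\ne0$ and that $z_0$ has the three monomials $x^4y,x^2y^2,y^3$. Then $J_1=15J_0$ and $J_3=6J_2-11J_1+6J_0$. Thus
\[
\eta^3\bar h=J_3-3J_2+2J_1=(3s-\tfrac{28}{5})J_1,\qquad \bar a_1=-4J_1/\eta,\qquad\bar\vartheta=8\eta/s,\qquad\varrho=s/4-1 .
\]
Substituting in \eqref{eq:hbar}, with $\tau=1$ and $\rho=3$, we find
\begin{equation}\label{eq:cubic}
5s^3+15s^2-240s+448=0 .
\end{equation}
This cubic is irreducible over $\Q$, by Eisenstein's criterion at $5$ applied to the reciprocal polynomial. So $\tr s=-1$ and $\tr\varrho=-5/4$.

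\smallskip
\emph{Step 3: the case $k=4$ and $\deg_yz_0\le2$.} Here $\bar b_0\ne0$. For $\eta\ne0$ this was seen above. For $\eta=0$, the vanishing of $\bar g_2,\bar a_1,\bar b_0$ would force $y^3$ to divide $z_0$. So $z_0$ contains the monomial $x^fy^2$, where $f=M-2\omega$, and $\rho=f+\tau$. Since $\bar h=0$, formula \eqref{eq:hbar} gives $\varrho=-(\tau+3f)/4$. Therefore
\[
\sigma/n=v(g_4)-f\ge M-4-f=2\tau-2 .
\]
If $f=0$, then $\sigma=\ord g_4$ and we are done. Let $f\ge1$. If $z_0$ has three monomials, then $\tau=1$ and $\ell\not\subset X$, and $\sigma\ge0$. Otherwise \eqref{eq:binomial} gives $\tau\ge f\ge1$, and again $\sigma\ge0$. Finally let $\ell\subset X$. If $\tau\ge2$, then $\sigma\ge n\tau\ge\nu$. If $\tau<2$, then $f=1$. Since $\deg z_0\ge4$, the form $z_0$ also contains $x^{1+\omega}y$. So $\omega=2$, and $q$ is exceptional.

\smallskip
\emph{Step 4: the case $k=4$ and $\deg_yz_0\ge3$.} By \eqref{eq:weights},
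\[
\sigma/n\ge(M-4)+\tfrac12(M-2-\tau)+2\tr\varrho .
\]
In the situation of \eqref{eq:cubic} the right-hand side equals $1=\tau$, as required. Otherwise \eqref{eq:binomial} applies, by Lemma~\ref{lem:initial}(iii), and
\[
\sigma/n\ge\tfrac32M-5-\tfrac52\tau .
\]
We have $M\ge3\omega=3+3\tau$. Since $\deg z_0\ge4$, we also have $M\ge4$, and $M\ge4+\tau$ if $\ell\subset X$. Hence $\sigma/n\ge\max(2\tau-\frac12,\,1-\frac52\tau)\ge0$. If $\ell\subset X$, then $\sigma/n\ge\max(2\tau-\frac12,\,1-\tau)\ge\tau$.

\smallskip
\emph{Step 5: the case $k=5$.} We apply Lemma~\ref{lem:five}. For the first solution $\eta=0$, and the coefficient of $x^3dx^2$ in $\theta\alpha$ is $20\neq0$, which is excluded. Consider the second solution. If $U=-2\pm\sqrt2$, then $\eta\ne0$, the form $z_0$ has three monomials, and $s\in\Q(\sqrt2)$. This contradicts \eqref{eq:cubic}. So $U=-1$, that is, $z_0=z_2$ and $\eta=0$. Then $q$ is exceptional, $\varrho=-1$ and $\sigma/n\ge(M-5)-3=-2$.
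\end{proof}

\subsection{The exceptional points}

\begin{proposition}\label{prop:exc}
If $q$ is exceptional, then $\sigma(q)\ge w(q)$.
\end{proposition}

\begin{proof}
Give $(x,y,p)$ the weights $(1,2,1)$, and let the initial form $z_0$ be $z_1$ or $z_2$. Its weight $M$ is $5$ or $6$, and $w$ is $2$ or $4$, respectively. In both cases $D^2z_0$ and $D^3z_0$ have no common zero on $x=0$ other than the origin. Hence every branch of $Z$ at $q$ has $v(x)=1$, $v(y)\ge2$ and $v(p)\ge1$. The substitution $y=\eta x^2$, $p=\kappa x$ exhibits $Z\setminus\{q\}$ as a deformation, with parameter $x$, of the finite scheme $\bar g_2=\bar g_3=0$ in the $(\eta,\kappa)$-plane. So the sum of $mn$ over the branches tending to a given solution is the multiplicity of that solution.

A simple solution with $\kappa\ne0$ gives a branch with $m=n=1$, hence with $k=4$. If \eqref{eq:asym} does not vanish at this solution, the branch has type I. Then, by \eqref{eq:weights},
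\[
\sigma=\ord\Theta\ge2M-8 .
\]

For $z_1$ the equations are
\[
\eta=3\kappa(\kappa-1),\qquad\kappa(\kappa-1)(3\kappa-1)=0 .
\]
At $\kappa=1/3$ we have $\eta=-2/3$, and \eqref{eq:asym} equals $18\eta-48\eta^2\ne0$. This branch has $\sigma\ge2$. The other branches have $\sigma\ge0$, by Propositions~\ref{prop:I}, \ref{prop:II} and \ref{prop:IV}. So $\sigma(q)\ge2$.

For $z_2$ the equations are
\[
\eta=\frac{\kappa(\kappa-1)(\kappa-3)}{4\kappa-2},\qquad\kappa(\kappa-1)^2(\kappa^3-5\kappa^2+3\kappa-1)=0 .
\]
The solution $\kappa=0$ is $\tL$. The double solution $\kappa=1$ contributes at least $-4$ to $\sigma(q)$, by the same propositions. The cubic factor is irreducible over $\Q$. At each of its roots, $\eta$ is a nonzero element of a cubic field. So \eqref{eq:asym}, which equals $4\eta(12\eta^2-26\eta+7)$, does not vanish, because the quadratic factor is irreducible. Each of these three branches has $\sigma\ge4$. Thus $\sigma(q)\ge8$.
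\end{proof}

We can now summarize this section.

\begin{proposition}\label{prop:point}
For every $q=(o,\ell)\in\cP$ we have $\sigma(q)\ge0$. If $\ell\subset X$, then $\sigma(q)+m_o\ge w(q)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exc} we may assume that $q$ is not exceptional. Then all indices at $q$ are nonnegative. Let $\ell\subset X$. The fiber over $o$ has $\nu=1$ at $q$. If no branch at $q$ has type III, then Propositions~\ref{prop:I}, \ref{prop:II} and \ref{prop:IV} give $\sigma(q)+m_o\ge\sum m\nu$, which is at least $w$ by Proposition~\ref{prop:mult}. Otherwise $r=4$, and the same propositions give
\[
\sigma(q)+m_o\ge\tfrac45\sum m\nu\ge\tfrac45(w+1)=4=w .\qedhere
\]
\end{proof}

\section{The number of lines on a quintic surface}\label{sec:main}

\subsection{The lines through a point}

\begin{proposition}\label{prop:fiber}
For every $o\in X$ we have
\[
2m_o+\sum_{\ell}\sigma(o,\ell)\ \ge\sum_{o\in L\subset X}w(o,L).
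\]
\end{proposition}

\begin{proof}
If $m_o=0$, or if at most two lines of $X$ pass through $o$, this follows from Proposition~\ref{prop:point}. So we assume that $\mu\ge4$ and that at least three lines pass through $o$. Let $\psi$ be the part of $z$ of degree $\mu$. Each line of $X$ through $o$ is a root of $\psi$, and if it is a simple root then $r=\mu-1$ and $w=2(\mu-3)$. If $\mu=4$, then $\psi$ is reduced or has exactly one multiple root, which is double. If $\mu=5$, then $\psi=0$ is the tangent plane section, which consists of five distinct lines.

Blow up the fiber of $\cP$ over $o$. The exceptional divisor is the surface $\PP^1\times\PP^1$ of pairs $(\ell',\ell)$ of tangent directions at $o$. After dividing by the appropriate powers of its equation, $g_2$ and $g_3$ restrict on it to the polar forms
\begin{equation}\label{eq:polar}
(\partial_\ell^2\psi)(\ell')=0,\qquad(\partial_\ell^3\psi)(\ell')=0 .
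\end{equation}
These have bidegrees $(\mu-2,2)$ and $(\mu-3,3)$, so their intersection number is $5\mu-12$. On the diagonal both are nonzero multiples of $\psi$. Take local coordinates $\ell'=(1:y)$ and $\ell=(1:p)$ centered at a root. At a simple root, the linear parts of \eqref{eq:polar} are proportional to $(\mu-2)y+2p$ and $(\mu-3)y+3p$, so the intersection multiplicity is $1$. At a double root, the leading parts are proportional to $y^2+4yp+p^2$ and $p(y+p)$, so it is $4$. Every curve in $\PP^1\times\PP^1$ meets the diagonal, so \eqref{eq:polar} has finitely many solutions.

The solutions off the diagonal correspond to the horizontal branches over $o$ with $\tau=0$. Each multiplicity is the sum of $mn$ over the corresponding branches. Summing over all the branches with $\tau=0$, we get
\[
\sum mn=\begin{cases}4&\text{if $\mu=4$ and $\psi$ is reduced,}\\2&\text{if $\mu=4$ and $\psi$ has a double root,}\\8&\text{if $\mu=5$.}\end{cases}
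\]
For such a branch, take coordinates with $\ell=\{y=0\}$ and $\ell'=\{x=0\}$. Then $\psi$ has no term $x^jy^{\mu-j}$ with $2\le j<k$. If the branch has type I, then $\sigma\ge(2\mu-6)n$, because $\Theta\in(x,y)^{2\mu-6}$. If it has type IV and $k=4$, then Proposition~\ref{prop:IV}(i) gives $\sigma\ge(\mu-4)n+(\mu-2)n/2$.

\smallskip
\emph{The case $\mu=4$.} Here $m_o\ge2$ by \eqref{eq:mo}. As $\psi$ has three distinct roots, the coefficient of $x^4$ in the above coordinates is nonzero. So every branch with $\tau=0$ has $k=4$ and $\sigma\ge n$, and it lies at a point $(o,\ell)$ with $\ell\not\subset X$. If $\psi$ is reduced, then $\sum w\le8\le2m_o+4$, which suffices. If $\psi$ has a double root, it is a line $L\subset X$. By Proposition~\ref{prop:point},
\[
\sum w\le4+m_o+\sigma(o,L)\le2m_o+2+\sigma(o,L),
\]
which suffices as well.

\smallskip
\emph{The case $\mu=5$.} Here $\sum w=20$ and $2m_o\ge12$. No point over $o$ is exceptional, so all indices are nonnegative. Consider a branch with $\tau=0$. If it has type II, then $t=n-1$ and $t'\ge4n-1$. If it has type III, then $\ord b_0\ge3n$. So we always have $\sigma\ge2n$, except possibly in type IV with $k=5$.

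In this last case $\alpha\equiv0$ gives $\psi(\ell')=0$. So $\psi=Axy^4+Bx^5$, with $AB\ne0$. The covariant
\[
\psi_{xxxx}\psi_{yyyy}-4\psi_{xxxy}\psi_{xyyy}+3\psi_{xxyy}^2
\]
is then a nonzero multiple of $x^2$. So $\ell'$ is determined by $\psi$, and then $\ell$ is determined by the first equation of \eqref{eq:polar}. In the local coordinates $\ell'=(x:1)$ and $\ell=(1:p)$, the equations \eqref{eq:polar} read
\[
8Ap+12Axp^2+20Bx^3=0,\qquad 60Bx^2+36Ap^2+24Axp^3=0,
\]
so this solution has multiplicity $2$. The remaining branches with $\tau=0$ contribute at least $2\cdot6=12$, and $12+12\ge20$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:quintic}]
Let $N=N(X)$. We sum the inequality of Proposition~\ref{prop:fiber} over all $o\in X$. By Propositions~\ref{prop:global} and \ref{prop:mult}(i), we obtain
\[
R\cdot(2\xi+14H)\ge\sum_{L\subset X}\ \sum_{q\in\tL}w(q)=8N .
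\]
On the other hand, \eqref{eq:Z} gives $Z\cdot H=155$ and $Z\cdot\xi=-50$, and each line has $\tL\cdot(2\xi+14H)=10$. Therefore
\[
2070=Z\cdot(2\xi+14H)\ge10N+8N,
\]
that is, $N\le115$.
\end{proof}

\begin{remark}
In every degree we have $Z\cdot(2\xi+(4d-6)H)=(8d-22)\,d(7d-12)$. It follows that \eqref{eq:bound} is equivalent to the inequality $R\cdot(2\xi+(4d-6)H)\ge4(d-3)N(X)$. Our local estimates, however, use $d=5$ in an essential way. For instance, on a sextic the initial form in \eqref{eq:cubic} may also contain the monomial $x^6$. The residue is then no longer confined to a finite set, and we do not know how to control it.
\end{remark}

\end{document}
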